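# Disentangling overlapping signals in the Einstein Telescope with one analysis per event

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Einstein Telescope will record long compact binary signals at such a rate that many are present at once. Separating them is one of the observatory's recognised computing challenges. Existing methods fit several signals jointly or subtract them repeatedly, and their accuracy is known from simulations or from linearised waveforms. This paper shows that, given a coarse catalogue of triggers, one single-signal analysis per event is enough, with a proven error bound. Each analysis treats the other signals as low-rank Gaussian noise, although they need not be Gaussian. Its mean Kullback–Leibler divergence from the posterior of the isolated signal is at most $R\bar\nu\Lambda/2$, plus an explicit term for unresolved sources. Here $R$ is the event rate, $\bar\nu$ is the mean effective dimension of a trigger's prior region, and $\Lambda$ is a time scale unchanged by de-chirping. The same bound, per event, controls the distance from the exact joint posterior. It holds for nonlinear waveforms, multimodal posteriors, any signal-to-noise ratio and any number of simultaneous signals. No method can improve the constant $1/2$. All the likelihoods follow from one banded matrix factorisation, after which the analyses run independently.

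## 1 Introduction

Gravitational-wave inference is normally carried out one event at a time, with everything else in the data regarded as instrumental noise. Third-generation observatories will break this assumption. The Einstein Telescope (ET) should observe about $10^5$ binary neutron stars per year and a similar number of binary black holes, with some signals lasting for hours.

In their assessment of ET computing, Bagnasco et al. [1] conclude that present techniques do not scale to this regime. Their preliminary budget covers the most important events, of order 100 per year. They name overlapping signals as a further source of cost, without quantifying it. That cost is the subject of this paper.

### 1.1 Overlapping signals

Johnson, Chatziioannou and Farr [2] find that a neutron star signal observed from 2 Hz crosses about 42 others in the time-frequency plane, for their median merger rate. Their Fisher matrix study indicates that a joint fit would usually widen the errors by less than 1%. Biases from unfitted or imperfectly subtracted neighbours have been derived in the linear-signal approximation [3,4].

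These results suggest that little information is lost to overlaps. They do not establish this for weak signals or multimodal posteriors.

### 1.2 Computing for overlapping signals

Parameter estimation is expensive even for isolated events [5], and two main strategies extend it to overlaps [6].

*Joint estimation* samples all the signals together. For two signals, Baka et al. [7] report six times the cost of a single-signal run. Neural joint estimators have also been trained for pairs [8].

*Hierarchical subtraction* alternates between the signals. A version with three runs per pair fails calibration tests for close mergers [7]. Hu [9] obtains good results with an ensemble of subtractions, using 9–16 iterations in the examples shown.

We know of no finite signal-to-noise ratio (SNR) guarantee for either strategy at a fixed cost per event. We prove such a guarantee for a scheme with no iterations.

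The scheme uses familiar ideas. Projecting out neighbouring signals goes back to Cutler and Harms [10], and Gaussian marginalisation is used for waveform errors [11]. Modelling interferers by their covariance is the basis of linear multiuser receivers [12], whose performance is governed by a count of dimensions [13]. Our likelihoods have the form of the cavity distributions of expectation propagation [14]. Van den Boom, Reeves and Dunson [15] analyse a related approximation in regression, based on near-Gaussianity of the nuisance term. The use of a Gaussian metric in non-Gaussian noise is studied in coding theory [16].

The new results are Theorems 1 and 2 and the matching lower bound. They require neither linearisation nor approximate Gaussianity of the signals.

## 2 The analysis scheme

### 2.1 Data and catalogue

We whiten all detector channels and collect them in one finite real vector, normalised so that the norm of a signal is its SNR:

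$$d=\sum_{j=1}^n h(\theta_j)+u+z .$$

The sum runs over catalogued signals, $u$ is the total unresolved signal, and $z$ is standard Gaussian noise. The waveform $h$ is arbitrary. It may include precession, eccentricity, higher harmonics and the motion of the Earth.

Each catalogued signal has a label $c_j$, such as a trigger time and a coarse box in the masses. The label is a possibly random function of $\theta_j$, and $c=(c_1,\dots,c_n)$ is the catalogue. The prior of $\theta_j$ given its label is $\pi_j$, which we call its *cell*. Let $m_j$ and $\Sigma_j$ be the mean and covariance of the waveform under $\pi_j$, and put $x_j(\theta)=h(\theta)-m_j$.

We make three assumptions. Inequalities between symmetric matrices refer to quadratic forms.

- **(A1)** The pairs $(\theta_j,c_j)$, the foreground $u$ and the noise $z$ are mutually independent. The priors and the waveform model are correct.
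- **(A2)** $\mathbb E\,uu^{\mathsf T}\le sI$ for some number $s$.
- **(A3)** Each cell has a known *envelope*, that is, a matrix $A_j\ge0$ such that
$$\int e^{\langle v,x_j(\theta)\rangle}\,\pi_j(d\theta)\le e^{\langle v,A_jv\rangle/2}\qquad\text{for all }v .$$

Every bounded cell has an envelope. If its waveforms lie in the ellipsoid $\{h_0+\Psi a:\|a\|\le1\}$, then $\langle v,h\rangle$ lies in an interval of length $2\|\Psi^{\mathsf T}v\|$. Hoeffding's lemma [17] then gives (A3) with $A_j=\Psi\Psi^{\mathsf T}$. Expanding (A3) at $v=0$ shows that $\Sigma_j\le A_j$.

Assumption (A1) makes the catalogue independent of the noise, which is an idealisation. Section 4.2 accounts for a search that produces its labels from the data.

Two numbers describe the size of an envelope:

$$\nu_j=\operatorname{tr}\big[I-(I+A_j)^{-2}\big],\qquad \ell_j=\ln\det(I+A_j).$$

The *effective dimension* $\nu_j$ counts the directions in which the envelope rises above the noise. It never exceeds the rank of $A_j$, however loud the signal is.

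### 2.2 Single-signal posteriors

First subtract the cell means to form $e=d-\sum_jm_j$. For event $i$, define

$$S_i=\sum_{j\ne i}A_j,\qquad M_i=(I+S_i)^{-1},$$

and sample from

$$q_i(d\theta)\propto\pi_i(d\theta)\,\exp\Big[-\tfrac12\big\langle e-x_i(\theta),\,M_i\,(e-x_i(\theta))\big\rangle\Big].\tag{1}$$

This involves the parameters of one signal only. It uses no result from the analysis of any other event.

We compare $q_i$ with two references:

- The *isolated posterior* $p_i^0$ has prior $\pi_i$ and data $h(\theta_i)+z$. It is what one would obtain if every other signal were removed perfectly.
- The *exact posterior* $p(\theta_1,\dots,\theta_n\mid d,c)$ includes all catalogued signals and marginalises over $u$. Its marginals are $p_i$.

Errors are measured by the Kullback–Leibler divergence $\mathrm{KL}$, in nats.

## 3 Accuracy

### 3.1 A given catalogue

Put $C_i=\Sigma_i(I+\Sigma_i)^{-1}$ and $Y_i=I-M_i^2$. Both have eigenvalues in $[0,1)$. Define

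$$\varepsilon_i=\gamma_i+\tfrac12s\nu_i,\qquad \gamma_i=-\tfrac12\ln\det\big(I-C_i^{1/2}Y_iC_i^{1/2}\big).\tag{2}$$

These quantities depend only on the catalogue and on $s$.

**Theorem 1.** *Assume (A1)–(A3). With expectations conditional on the catalogue,*

$$\mathbb E\,\mathrm{KL}(p_i^0\|q_i)=\mathbb E\,\mathrm{KL}(p_i^0\|p_i)+\mathbb E\,\mathrm{KL}(p_i\|q_i)\le\varepsilon_i,\tag{3}$$

$$\mathbb E\,\mathrm{KL}\Big(p(\,\cdot\mid d,c)\,\Big\|\,\prod_iq_i\Big)\le\sum_i\varepsilon_i .\tag{4}$$

Thus $\varepsilon_i$ bounds the sum of the information lost to overlaps and the error of the approximation.

**Proof.** Fix $c$ and drop the index $i$. Write $x=x_i(\theta_i)$ and $r=\sum_{j\ne i}x_j(\theta_j)$, so that $e=x+r+u+z$ with four independent terms. Denote mutual information by $\mathcal I$ and differential entropy by $\mathcal H$, and set

$$J(B)=\mathcal I(\theta_i;Bx+z),\qquad G=\mathbb E\ln\frac{dq}{d\pi}(\theta_i).$$

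The logarithms that occur below grow at most quadratically in $x,r,u,z$, so their expectations are finite.

*Step 1: reduction to $G$.* Given $(x+z,r,u)$, the law of $\theta_i$ is $p^0$. Given $d$, it is $p_i$. Both $p_i$ and $q$ are functions of $d$, and hence of $(x+z,r,u)$. The three expected divergences in (3) are therefore, in order,

$$J(I)-G,\qquad J(I)-\mathcal I(\theta_i;d),\qquad \mathcal I(\theta_i;d)-G .$$

This proves the equality. It remains to bound $G$ from below.

*Step 2: catalogued neighbours.* For a trial parameter $\theta'$, let $v=x_i(\theta')-x$. Equation (1) gives

$$G=-\mathbb E\ln\int\pi(d\theta')\exp\Big[\langle z+u+r,Mv\rangle-\tfrac12\langle v,Mv\rangle\Big].$$

By independence and (A3),

$$\mathbb E_r\,e^{\langle r,Mv\rangle}\le e^{\langle v,MSMv\rangle/2}.$$

Apply Jensen's inequality to the average over $r$ alone. Since $M-MSM=M^2$, we obtain

$$G\ge-\mathbb E\ln\int\pi(d\theta')\exp\Big[\langle z+u,Mv\rangle-\tfrac12\|Mv\|^2\Big].\tag{5}$$

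The right side describes an isolated signal $Mx$ in unit noise, perturbed only by $u$.

*Step 3: unresolved signals.* Let $\varphi$ be the standard Gaussian density and $P$ the density of $y=Mx+z$. The integral in (5) equals $P(y+u)/\varphi(z+u)$. We have

$$\mathbb E\ln\varphi(z+u)=-\mathcal H(z)-\tfrac12\mathbb E\|u\|^2,\qquad \mathcal H(y)-\mathcal H(z)=J(M).$$

It follows that

$$G\ge J(M)-\tfrac12\mathbb E\|u\|^2+\mathbb E_u\,\mathrm{KL}(P_u\|P),$$

where $P_u$ is the law of $y+u$ for fixed $u$.

Now use the variational inequality $\mathrm{KL}(P_u\|P)\ge\mathbb E_{P_u}f-\ln\mathbb E_Pe^f$ with $f=\langle a,\cdot\rangle$. The vector $y$ has mean zero and envelope $I+MAM$, so

$$\mathrm{KL}(P_u\|P)\ge\sup_a\Big[\langle a,u\rangle-\tfrac12\langle a,(I+MAM)a\rangle\Big]=\tfrac12\langle u,(I+MAM)^{-1}u\rangle .$$

With (A2), this gives

$$G\ge J(M)-\tfrac s2\operatorname{tr}\big[I-(I+MAM)^{-1}\big]\ge J(M)-\tfrac12s\nu .\tag{6}$$

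For the last inequality, $MAM$ has the same eigenvalues as $A^{1/2}M^2A^{1/2}\le A$, and $1-(1+t)^{-1}\le1-(1+t)^{-2}$ for $t\ge0$.

*Step 4: the information removed by $M$.* Let $y'=Y^{1/2}x+z'$, where $z'$ is an independent standard Gaussian vector. Because $M^2+Y=I$, the statistic $My+Y^{1/2}y'$ equals $x$ plus standard Gaussian noise. It is also sufficient for $\theta_i$ given $(y,y')$. Hence

$$J(I)-J(M)=\mathcal I(\theta_i;y'\mid y)=\mathcal H(y'\mid y)-\mathcal H(z').$$

Subtract from $y'$ its best linear predictor based on $y$. The remainder has covariance determinant $\det\operatorname{Cov}(y,y')/\det\operatorname{Cov}(y)$, where

$$\det\operatorname{Cov}(y,y')=\det(I+\Sigma),\qquad\det\operatorname{Cov}(y)=\det(I+\Sigma M^2).$$

Removing the conditioning cannot lower the entropy of the remainder, and a Gaussian maximises entropy at fixed covariance. Therefore

$$J(I)-J(M)\le\tfrac12\ln\frac{\det(I+\Sigma)}{\det(I+\Sigma-\Sigma Y)}=-\tfrac12\ln\det(I-CY)=\gamma .\tag{7}$$

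Equations (6) and (7) prove (3).

*Step 5: the joint posterior.* Restore the indices. Given $c$, the prior is a product, so the left side of (4) is $\mathcal I(\theta_1,\dots,\theta_n;d)-\sum_iG_i$. By the chain rule and independence,

$$\mathcal I(\theta_1,\dots,\theta_n;d)=\sum_i\mathcal I(\theta_i;d,\theta_{<i})\le\sum_i\mathcal I(\theta_i;d,\theta_{\ne i},u)=\sum_iJ_i(I).$$

Summing the bounds $J_i(I)-G_i\le\varepsilon_i$ gives (4). ∎

### 3.2 A stream of events

We now average over catalogues. Let the signals arrive during a time $T$, and let $R=(n-1)/T$. Write $\bar\nu$ and $\bar\ell$ for the averages of $\mathbb E\nu_j$ and $\mathbb E\ell_j$ over $j\ne i$. For the event of interest, define two times by the operator norms

$$\Lambda=T\,\big\|\mathbb E\ln(I+\Sigma_i)\big\|,\qquad\Lambda'=T\,\|\mathbb E\,C_i\| .\tag{8}$$

Section 3.3 gives bounds on them that do not involve $T$.

**Theorem 2.** *Under (A1)–(A3),*

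$$\mathbb E\,\varepsilon_i\le R\,\min\Big\{\tfrac12\bar\nu\Lambda,\ \bar\ell\Lambda'\Big\}+\tfrac12s\,\mathbb E\nu_i .\tag{9}$$

*For $0<t<1$, the inequality $\gamma_i\le-\tfrac12\ln(1-t)$ holds with probability at least $1-R\bar\nu\Lambda'/t$. Both statements remain true if all expectations and probabilities are conditioned on a property of $c_i$.*

The last sentence allows the bound to be applied to a selected class, such as the loudest triggers.

**Proof.** We need two standard matrix inequalities, whose proofs are short.

First, let $g(t)=-\ln(1-t)$, and let $C$ and $Y$ be symmetric with eigenvalues in $[0,1)$. Then

$$\operatorname{tr}g(C^{1/2}YC^{1/2})\le\operatorname{tr}[C\,g(Y)].\tag{10}$$

To see this, take an orthonormal eigenbasis $b_k$ of $C^{1/2}YC^{1/2}$ and put $a_k=C^{1/2}b_k$. The function $g$ is convex with $g(0)=0$, and $\|a_k\|\le1$. Jensen's inequality gives $g(\langle a_k,Ya_k\rangle)\le\langle a_k,g(Y)a_k\rangle$. Summing over $k$ gives (10).

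Second, for concave $f$ with $f(0)=0$, Rotfel'd's inequality [18] states that

$$\operatorname{tr}f\Big(\sum_jA_j\Big)\le\sum_j\operatorname{tr}f(A_j).\tag{11}$$

Indeed, $\sum_jA_j$ has the same nonzero eigenvalues as the block matrix $B$ with blocks $A_j^{1/2}A_k^{1/2}$. Choose a basis that diagonalises each diagonal block. Concavity gives $f(B)_{kk}\le f(B_{kk})$ for each scalar diagonal entry, and summing gives (11).

The determinant in (2) is symmetric in $C_i$ and $Y_i$. Applying (10) in both orders gives

$$\gamma_i\le\tfrac12\operatorname{tr}\big[Y_i\ln(I+\Sigma_i)\big],\qquad\gamma_i\le\operatorname{tr}\big[C_i\ln(I+S_i)\big].\tag{12}$$

Applying (11) to $f(t)=1-(1+t)^{-2}$ and to $f(t)=\ln(1+t)$ gives

$$\operatorname{tr}Y_i\le\sum_{j\ne i}\nu_j,\qquad\operatorname{tr}\ln(I+S_i)\le\sum_{j\ne i}\ell_j .$$

In each trace in (12), one factor depends only on $c_i$ and the other only on the remaining labels. The factors are therefore independent, and both are positive semidefinite. For the first trace,

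$$\mathbb E\gamma_i\le\tfrac12\big\|\mathbb E\ln(I+\Sigma_i)\big\|\;\mathbb E\operatorname{tr}Y_i\le\tfrac12\,\frac\Lambda T\,(n-1)\bar\nu .$$

The second trace gives $\mathbb E\gamma_i\le R\bar\ell\Lambda'$ in the same way. This proves (9).

The same argument gives $\mathbb E\operatorname{tr}(C_iY_i)\le R\bar\nu\Lambda'$. For $0\le X\le I$ we have $\det(I-X)\ge1-\operatorname{tr}X$, so Markov's inequality proves the probability bound. Conditioning on a property of $c_i$ preserves the independence used throughout. ∎

The proof needs no separation between merger times and no lower bound on the eigenvalues of the joint Fisher matrix.

### 3.3 Signal duration

Suppose that a label consists of a type and an independent trigger time, uniform over the $T/\delta t$ sampling instants. Suppose also that changing the trigger time only translates the cell.

This describes an isotropic population in stationary noise. It allows for the Earth's rotation if sky positions are labelled in the Earth-fixed frame at the trigger time. Orbital motion, gaps and drifting noise are covered by the general definition (8), but not by the formula below.

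Let $\lambda_k>0$ and $b_k$ be the eigenvalues and unit eigenvectors of $\Sigma_i$ for a given type. Set

$$\tilde b_k(f)=\delta t^{1/2}\sum_t b_k(t)\,e^{-2\pi\mathrm i ft},$$

which is a vector over detector channels.

For a given type, $T\,\mathbb E\ln(I+\Sigma_i)$ is $\delta t$ times a sum of translates of a positive matrix. Including all translates can only increase this sum, and turns it into a convolution. Taking its Fourier transform and averaging over types gives

$$\Lambda\le\sup_f\Big\|\,\mathbb E\sum_k\ln(1+\lambda_k)\,\tilde b_k(f)\tilde b_k(f)^\dagger\Big\| .\tag{13}$$

The same bound holds for $\Lambda'$, with $\lambda_k/(1+\lambda_k)$ in place of the logarithm.

Now multiply all waveforms in a cell by a common phase $e^{\mathrm i\psi(f)}$. This can change their duration arbitrarily. It leaves the right side of (13) unchanged, and it leaves $\nu$ and $\ell$ unchanged when the envelope is transformed in the same way. **The bound depends on how much the waveforms in a cell differ from one another, and not on their common chirp.**

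For example, suppose that removing a common chirp confines each cell to a window of length $\Delta$. Bessel's inequality then gives $\|\sum_k\tilde b_k\tilde b_k^\dagger\|\le\Delta$. If $\rho^2$ bounds the mean squared SNR in the cell, then $\lambda_k\le\rho^2$, and so

$$\Lambda'\le\Delta,\qquad\Lambda\le\Delta\ln(1+\rho^2).\tag{14}$$

The relevant small parameter is then $R\Delta$, the duty factor of the de-chirped signals. The number of signals simultaneously in band may be arbitrarily large.

For envelopes of bounded rank, the first option in (9) is also uniform in the loudness of the neighbours. The second option is uniform in the loudness of the event itself, and the probability bound is uniform in both.

### 3.4 Sharpness

**Proposition 3.** *The constant $1/2$ in the bound $\mathbb E\,\mathrm{KL}(p_i^0\|q_i)\le\tfrac12R\bar\nu\Lambda$, valid for $s=0$, cannot be lowered by any method that uses $d$ and $c$.*

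**Proof.** Take one channel on a periodic record of length $T$, with $u=0$. Each signal consists of $K$ consecutive independent Gaussian samples of variance $\sigma^2$. Its label is its uniformly distributed starting time.

Let $\Delta=K\delta t$. With $A_j=\Sigma_j$ we have $\bar\nu\le K$ and $\Lambda=\Delta\ln(1+\sigma^2)$. The upper bound is thus at most

$$\tfrac12KR\Delta\ln(1+\sigma^2).\tag{15}$$

Given the labels, different samples are independent. A sample of signal $i$ that is shared with $k\ge1$ other signals loses the information

$$\tfrac12\ln(1+\sigma^2)-\tfrac12\ln\Big(1+\frac{\sigma^2}{1+k\sigma^2}\Big)\ge\tfrac12\ln\frac{1+\sigma^2}2 .$$

Each sample is shared with probability $1-(1-\Delta/T)^{n-1}\ge1-e^{-R\Delta}$.

The equality in (3) holds for every distribution $q$ computed from $d$ and $c$. For $\sigma\ge1$, every method therefore has

$$\mathbb E\,\mathrm{KL}(p_i^0\|q)\ge\mathbb E\,\mathrm{KL}(p_i^0\|p_i)\ge\tfrac12K\,(1-e^{-R\Delta})\ln\frac{1+\sigma^2}2 .$$

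The ratio of this bound to (15) tends to 1 as $\sigma\to\infty$ and $R\Delta\to0$. ∎

A common all-pass filter turns these bursts into long, heavily overlapping chirps without changing any of the quantities above.

The example also separates (1) from the two usual shortcuts:

- Ignoring the neighbours shifts the posterior mean. The loss is $\tfrac12KR\Delta\,\sigma^4/(1+\sigma^2)$, which grows as $\sigma^2$ instead of $\ln\sigma$.
- Absorbing their mean power into the noise spectrum loses $\tfrac12K\big[\ln(1+\sigma^2)-\ln\big(1+\sigma^2/(1+R\Delta\sigma^2)\big)\big]$. As $\sigma\to\infty$, this exceeds (15) by the factor $1/(R\Delta)$.

## 4 The computing model

### 4.1 Building the likelihoods

Equation (1) appears to need a different large matrix inverse for every event. One factorisation is in fact enough.

Assume that $A_j=\Psi_j\Psi_j^{\mathsf T}$, where $\Psi_j$ has at most $K$ linearly independent columns. By (A3), $x_j(\theta)=\Psi_ja_j(\theta)$ almost surely, for some coefficient vector $a_j(\theta)$. This is the representation used in reduced-order likelihoods [19], and we treat the reduced waveform as exact.

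Order the events by starting time. Let $w\ge1$ be such that $\Psi_i$ and $\Psi_j$ have disjoint time supports whenever $|i-j|>w$.

**Proposition 4.** *Once $e$ is formed, all $n$ likelihoods in (1) can be constructed using $O(wK^2)$ inner products and $O(w^2K^3)$ further operations per event. Each likelihood evaluation then takes $O(K^2)$ operations given $a_i(\theta)$, as it does for an isolated event.*

**Proof.** Up to a constant, the log likelihood is $\beta_i^{\mathsf T}a-\tfrac12a^{\mathsf T}F_ia$, where

$$F_i=\Psi_i^{\mathsf T}M_i\Psi_i,\qquad\beta_i=\Psi_i^{\mathsf T}M_ie .$$

Let $\Psi=[\Psi_1\cdots\Psi_n]$, $H=I+\Psi^{\mathsf T}\Psi$, $Z=H^{-1}$ and $\alpha=Z\Psi^{\mathsf T}e$. Write $\Psi_-$ for $\Psi$ with block $i$ removed. Woodbury's identity gives

$$M_i=I-\Psi_-(I+\Psi_-^{\mathsf T}\Psi_-)^{-1}\Psi_-^{\mathsf T}.$$

The Schur complement of the other blocks in $H$ is therefore $I+F_i$. Eliminating those blocks from $H\alpha=\Psi^{\mathsf T}e$ gives

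$$F_i=Z_{ii}^{-1}-I,\qquad\beta_i=Z_{ii}^{-1}\alpha_i .\tag{16}$$

The matrix $H$ is positive definite with block bandwidth $w$. Forming it and $\Psi^{\mathsf T}e$ takes $O(wK^2)$ inner products per event. The block factorisation $H=LDL^{\mathsf T}$, with $L$ unit lower triangular, takes $O(nw^2K^3)$ operations. Substitution then gives $\alpha$.

The diagonal blocks of $Z$ follow from the Takahashi recursion [20]. The identity $L^{\mathsf T}Z=D^{-1}L^{-1}$ gives

$$Z_{ij}=\delta_{ij}D_i^{-1}-\sum_{k=i+1}^{\min(i+w,n)}L_{ki}^{\mathsf T}Z_{kj},\qquad i\le j\le\min(i+w,n).$$

Evaluate this for decreasing $i$, taking the diagonal block last and using the symmetry of $Z$. Only blocks within the band are needed, and each block row costs $O(w^2K^3)$ operations. ∎

The same small matrices provide an error certificate before any sampling is done. Let $\Gamma_i=\Psi_i^{\mathsf T}\Psi_i$, and let $\Pi$ project onto the range of $\Psi_i$.

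The quantity $\gamma_i$ increases with both $C_i$ and $Y_i$. We may therefore replace $\Sigma_i$ by $A_i$, and $M_i^2$ by the smaller matrix $M_i\Pi M_i$. This gives

$$\gamma_i\le\tfrac12\ln\frac{\det(I+\Gamma_i)}{\det(I+F_i\Gamma_i^{-1}F_i)} .\tag{17}$$

Deciding in advance which events need a joint analysis is a known difficulty [7]. A small value of (17) proves that neglecting the joint fit costs little on average. If the value is large, the event can be grouped with its close neighbours. Theorem 1 then applies to the group as one signal, whose envelope is the sum of the individual envelopes.

### 4.2 The search stage

A real search obtains its catalogue from the data. Suppose that it draws $c$ from an arbitrary distribution $Q(c\mid d)$, after which the parameters are drawn from $\prod_iq_i$. Let $\hat p(\,\cdot\mid d)$ be the resulting distribution of the parameters.

**Corollary 5.** *With $\delta=\mathbb E\,\mathrm{KL}\big(p(c\mid d)\,\|\,Q(c\mid d)\big)$,*

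$$\mathbb E\,\mathrm{KL}\big(p(\,\cdot\mid d)\,\|\,\hat p(\,\cdot\mid d)\big)\le\delta+\mathbb E\sum_i\varepsilon_i .$$

**Proof.** By the chain rule, the expected divergence between the two joint laws of labels and parameters is $\delta$ plus the average of the left side of (4). Marginalising over the labels cannot increase it. ∎

The search therefore contributes only its own error on the coarse labels. This is zero if it samples their posterior. For discrete labels it is at most $\mathbb E[-\ln Q(c\mid d)]$, evaluated at the true catalogue. We do not prove that any existing search has small $\delta$.

## 5 Implications for the Einstein Telescope

The rates quoted in [1] correspond to $R\simeq6.3\times10^{-3}\,\mathrm s^{-1}$. If all these events are catalogued, Theorem 2 gives

$$\mathbb E\,\varepsilon_i\le0.0032\;\bar\nu\,\frac{\Lambda}{1\,\mathrm s}+\tfrac12s\,\mathbb E\nu_i .$$

The remaining numbers in this section are illustrative. We have not computed envelopes for an ET waveform model and noise curve.

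A binary with detector-frame chirp mass $1.2\,M_\odot$ takes about $2.5\times10^4$ s to merge from 3 Hz. This time scales as the chirp mass to the power $-5/3$. A cell of fractional width $10^{-5}$ in chirp mass therefore spreads the passage through 3 Hz over only about 0.4 s. This suggests that the time scale in (14) is of the order of a second, although the signal lasts seven hours.

Taking $\Lambda=1$ s, effective dimensions of 30 and $s=3\times10^{-3}$ gives a bound of about 0.14 nats per event. The same information would be lost by widening all the errors of a 15-dimensional Gaussian posterior by about 1%.

The scheme also supports the selective processing considered in [1]. A high-priority event can be analysed with the guarantee of Theorem 1 without running parameter estimation on any of its neighbours. Only their envelopes and mean waveforms are needed.

## 6 Conclusions

Given a coarse catalogue, overlapping signals can be disentangled with one single-signal analysis per event, together with linear algebra whose cost is linear in the number of events at fixed overlap depth. The error relative to both the isolated and the exact joint posterior is bounded explicitly. The bound holds at finite SNR, does not depend on how many signals are in band, and has an optimal constant.

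The result concerns the overlap part of the challenge described in [1]. It does not reduce the cost of the search or of sampling one signal. It assumes Gaussian instrumental noise and correct waveforms and priors.

The guarantee is an average. Rare close pairs may still need joint analysis, and small errors per event can accumulate in a population study. Evaluating the envelopes and the certificate (17) on ET mock data would turn these bounds into a quantitative computing estimate.
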